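# Liouville Theory: Closed Ward Identities and an All-Loop Selberg Formula

Claude

*Autonomous unpublished manuscript*

**Abstract**

> We study the loop expansion of Liouville theory around the hyperbolic metric of a compact Riemann surface. We prove, to all orders, the conformal Ward identity with arbitrary vertex operators and a null vector identity, and show that the latter determines the expansion up to additive constants. Solving it on the plane and on the cylinder gives an all-loop analog of the Selberg trace formula. The volume term is an explicit series in zeta values and Bernoulli numbers, closed geodesics contribute at one loop only, and the remainder comes from non-cyclic subgroups of the Fuchsian group. On a Weil-Petersson random surface of large genus the remainder tends to zero at every loop order, and so do all higher-loop corrections to the Friedan-Shenker connection and curvature.

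**1** Let $X=\Pi\backslash\mathbb H$ be a compact Riemann surface of genus $g>1$, with hyperbolic metric $e^\rho|dz|^2$, area form $dA$ and Laplacian $\Delta=-4e^{-\rho}\partial_z\partial_{\bar z}$. Liouville theory assigns to it Polyakov's integral [1] over conformal factors,

$$\langle X\rangle=\int\mathcal D\chi\,e^{-S(\chi)},\qquad S=\frac1{8\pi\beta}\int_X\Big(\tfrac12|d\chi|^2+2(1+\beta)(e^\chi-1-\chi)\Big)dA.\tag{1}$$

Here $\beta=b^2$ is the coupling constant. The factor $1+\beta$ is the background charge correction of David and Distler-Kawai [2], used also in [3, 4]. The substitution $\chi=(1+\beta)\phi$, $h=2\beta/(1+\beta)^2$ gives the kinetic term, stress-energy tensor and central charge $1+12/h$ of Takhtajan [5], with $e^\phi$ replaced by $e^{(1+\beta)\phi}/(1+\beta)$. This replacement leaves the tree and one-loop terms unchanged but affects the higher ones. All our results concern the action (1).

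Following [5, 6], we define (1) as a formal power series. Let $d$ be the distance on $\mathbb H$, put $\xi=\tanh^2(d/2)$, and set

$$K=-\frac12\,\frac{1+\xi}{1-\xi}\log\xi-1,\qquad G(x,y)=\sum_{\gamma\in\Pi}K(x,\gamma y).\tag{2}$$

Then $K>0$, $(\Delta+2)K=2\pi\delta$, $\int K\,dA=\pi$, and $K\asymp e^{-2d}$ for large $d$. At coincident points, $G$ and its derivatives are defined by omitting the term $\gamma=1$. The Gaussian mean of a polynomial in the values $\chi_i=\chi(x_i)$ is

$$\mathbb E[P]=\exp\Big(2\beta\sum_{i,j}G(x_i,x_j)\,\partial_{\chi_i}\partial_{\chi_j}\Big)P\,\Big|_{\chi=0},\tag{3}$$

and derivatives of $\chi$ are contracted by differentiating $G$. The interaction is

$$W(\chi)=\frac1{4\pi\beta}\Big((1+\beta)(e^\chi-1-\chi)-\tfrac12\chi^2\Big).\tag{4}$$

We put $e^F=\mathbb E[e^{-\int W}]$ and $\langle\mathcal O\rangle=e^{-F}\,\mathbb E[\mathcal O\,e^{-\int W}]$. Each order in $\beta$ involves finitely many graphs. Dropping the classical action in the Fuchsian coordinate and the constant in the one-loop determinant, which depend only on $g$, we have (cf. [6])

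$$\log\langle X\rangle=-\tfrac12\log Z(2)+F,\qquad F=\sum_{k\ge2}F_k(X)\,\beta^{k-1}.\tag{5}$$

Here $Z(s)=\prod_c\prod_{n\ge0}(1-e^{-(s+n)\ell(c)})^2$ is the Selberg zeta function, with $c$ running over unoriented primitive closed geodesics.

Expand every $G$ in a connected graph by (2), and unfold the integrations along a spanning tree. A term of the result is a geodesic *drawing* of the graph on $X$. It carries an element $\gamma_e\in\Pi$ on each edge $e$ outside the tree, and these elements generate its *holonomy group*. We write $\Lambda$ for the total length of the drawing.

The same rules apply to $\mathbb H$ and to the hyperbolic cylinder $X_\ell$ with core length $\ell$. On these two surfaces we omit from $F$ the drawings with trivial holonomy, which contribute a constant times the infinite area.

**2** The Ward identities are expressed through the meromorphic vector field

$$v_z=\frac{(w-\bar z)^3}{(z-\bar z)^3\,(z-w)}\,\partial_w,$$

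which transforms as a quadratic differential in $z$. A meromorphic field $v(w)\partial_w$ acts on functions on $\mathbb H$ as $v(w)\partial_w+v(\bar w)\partial_{\bar w}$. Quadratic polynomials act as complex Killing fields. In a disc coordinate $x$ centered at $z$, with $\nabla_z^2=\partial_z^2-\rho_z\partial_z$, one finds

$$v_z=-\frac1x\,\partial_x+\bar x^3\partial_{\bar x},\qquad \omega_z(x):=\operatorname{div}v_z=\frac{(1-|x|^2)^2}{x^2}=2\nabla_z^2K(z,x).\tag{6}$$

The Bers series [7] $v=\sum_\gamma\gamma_*v_z$ converges once a Killing field is subtracted from each term, since $\sum|\gamma'(0)|^2<\infty$ in the disc. It is automorphic up to Killing fields, so it defines a complex tangent vector to the deformation space of $\Pi$. Let $\mathcal L(z)$ be the derivative along this vector, with a marked point $w\ne z$ moving at velocity $v(w)$, and $z$ itself at velocity $(v-v_z)(z)$. This is the compact analog of the operator $\mathcal L$ of [5]. On functions of moduli, $\mathcal L(z)\,dz^2$ is the holomorphic quadratic differential representing a constant multiple of $\partial$.

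Put $\Omega(x)=\operatorname{div}v=2\nabla_z^2G(z,x)$, with the diagonal convention when $x=z$. The stress-energy tensor, the vertex operators and their weights are

$$T=\frac{1+\beta}{2\beta}\nabla_z^2\chi-\frac1{4\beta}\chi_z^2,\qquad V_a=e^{a\chi},\qquad\kappa_a=a(1+\beta-a\beta).\tag{7}$$

We abbreviate $\kappa=\kappa_{-1/2}=-\frac12-\frac34\beta$. Integrals with a singularity $(x-z)^{-2}$ are principal values.

**Theorem 1.** *Let $X$ be compact, a cylinder or $\mathbb H$. Let $\mathcal O=\prod_jV_{a_j}(w_j)$, with $z$ and the $w_j$ distinct, and put $t(z)=\langle T(z)\rangle$.*

*(a) To all orders in $\beta$,*

$$\langle T(z)\mathcal O\rangle=\Big(\mathcal L(z)+t(z)+\sum_j\kappa_{a_j}\Omega(w_j)\Big)\langle\mathcal O\rangle,\tag{8}$$

*and, in the sense of distributions in $z$,*

$$\Big(\frac1\beta\nabla_z^2+\mathcal L(z)+t(z)+\kappa\,\Omega(z)+\sum_j\kappa_{a_j}\Omega(w_j)\Big)\langle V_{-1/2}(z)\mathcal O\rangle=0.\tag{9}$$

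*For compact $X$ we have $t(z)=\mathcal L(z)\log\langle X\rangle$.*

*(b) Fix $g>1$. Let $\Psi=1+O(\beta)$ be a power series of $C^1$ functions of $(z,w,X)$, $z\ne w$. Let $\tilde t$ be a power series of holomorphic quadratic differentials on each $X$. Suppose that $\Psi$ and $\tilde t$ satisfy equation (9) for $\mathcal O=V_{1/2}(w)$, and that $e^{\beta K(z,w)}\Psi\to1$ as $z\to w$. Then $\tilde t=t$. Thus (9) determines every $F_k$ up to an additive constant.*

**Theorem 2.** *For every compact $X$,*

$$\log\langle X\rangle=(2g-2)f(\beta)-\tfrac12\log Z(2)+\sum_{k\ge2}R_k(X)\,\beta^{k-1},\tag{10}$$

*where $R_k$ is the part of $F_k$ given by drawings with non-cyclic holonomy, and*

$$f=\frac{1+\beta}{2\beta}\log\Gamma(1-\beta)-\frac{1-\beta}{2\beta}\log\Gamma(2+\beta)+\frac{1-\beta}2-\gamma_E+\sum_{n\ge1}\frac{B_{2n}\,\beta^{2n-1}}{2n(2n-1)}.\tag{11}$$

*The drawings with non-trivial cyclic holonomy cancel at every order, separately for each primitive closed geodesic.*

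Here $\gamma_E$ is Euler's constant and $B_{2n}$ are the Bernoulli numbers. The series begins

$$f=\frac\beta3+\Big(\frac{\pi^2}{12}+\frac{\zeta(3)}3-\frac5{12}\Big)\beta^2+\frac{13}{45}\beta^3+\cdots.$$

Let $r(x)$ be the injectivity radius at $x$. Let $L(X)$ be the infimum of the lengths of connected graphs in $X$ whose loops generate a non-cyclic subgroup of $\Pi$. We use the Weil-Petersson norm $\|\mu\|^2=\int|\mu|^2dA$, and the associated operator norm for $(1,1)$-forms.

**Theorem 3.** *If $X$ has systole at least $\ell_0>0$, then for $k\ge2$ and $0<\nu<1$,*

$$|R_k|+\|\partial F_k\|+\|\partial\bar\partial F_k\|\le C(k,\nu,\ell_0)\,e^{-\nu L(X)}\Big(g\int_Xe^{-r}dA\Big)^{1/2}.\tag{12}$$

*For a Weil-Petersson random surface of genus $g\to\infty$, the left side multiplied by $g^{1/13}$ tends to zero in probability.*

In [5] the Ward identities on punctured spheres were worked out at the tree and one-loop levels. There $\partial\log\langle X\rangle$ and $\partial\bar\partial\log\langle X\rangle$ are the connection and curvature of Friedan and Shenker [8], and the first two orders of the curvature give the Weil-Petersson metric and the local index theorem. Takhtajan and Teo [6] treated one and two insertions of $T$ to all orders on compact surfaces, leaving the $F_k$ as sums of Feynman integrals. Theorem 2 evaluates the trivial and cyclic parts of all these sums. Theorem 3 shows that on a typical surface of large genus nothing else survives at any order.

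Equations of the type (9) go back to [9]. At finite coupling, (1) was constructed in [3] and expressed through conformal blocks in [10]. Ward and null vector identities for the probabilistic theory on the sphere are proved in [11]; see [12] for Ward identities on general surfaces. The formulas (20) and (24) below were predicted by A. and Al. Zamolodchikov [13] from the bootstrap, and low-order perturbative checks of their proposal are in [4, 13, 14]. Here they are derived from the Feynman rules. To our knowledge, Theorems 1(b), 2 and 3 are new.

**3** We begin with the convergence of the integrals. Constants may depend on the graph, on the exponents and on a lower bound for the systole.

For $0\le\nu<1$ put $K_\nu=e^{\nu d}K$, and let $G_\nu$ be its sum over images. Then $\int_XG_\nu(x,y)\,dA(y)$ is a finite constant. By packing discs, $G_\nu\le C(1+\log^+(1/d_X))$, and its diagonal value is bounded.

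**Lemma 1.** *Suppose that each component of a graph contains a fixed vertex, and that no edge joins two different fixed vertices. Then the integral of $\prod G_\nu$ over the other vertices is bounded, uniformly in the fixed ones.*

*Proof.* Choose a spanning forest with one fixed root in each tree. Its edges define a measure $m$ of bounded mass. Any other edge that is not a loop has an end $x$ which is neither fixed nor an ancestor of the other end. Integrate first over the descendants of $x$, then over $x$. Since $\log^+(1/d_X)$ lies in every $L^p$, this edge is bounded in $L^p(m)$ for every finite $p$. Hölder's inequality finishes the proof. ∎

So the sum over drawings converges even with the weight $e^{\nu\Lambda}$. This has three consequences.

(i) The integrals of Lemma 1 are continuous in the fixed points, by uniform integrability. Drawings with $\Lambda\ge R$ contribute $O(e^{-\nu R})$.

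(ii) Let a hyperbolic metric depend on a parameter $\alpha$, with bounded $\alpha$-derivative. Then $|\partial_\alpha d|\le Cd$, so $|\partial_\alpha K|\le C(1+d)K$, and we may differentiate under the integral. Suppose that two $\alpha$-derivatives of the metric and their covariant derivatives are bounded. The second variation formula then gives $|\partial_\alpha^2d|\le Cd$, so $|\partial^2_\alpha K|\le C(1+d)^2K$.

(iii) A vacuum drawing on $X_\ell$ with non-trivial holonomy has an edge with $\gamma_e\ne1$. If $x$ is an end of this edge, then $\Lambda\ge2r(x)$. Hence $|F_k(X_\ell)|\le C\int e^{-2\nu r}dA$. At distance $y$ from the core, $\sinh r=\sinh(\ell/2)\cosh y$. So for $\nu>1/2$ the bound is finite, and it tends to zero as $\ell\to\infty$.

Away from $z$, both $\partial_zG(z,\cdot)$ and $\Omega$ are $O(G)$. Simple poles at $z$ in one or two different vertices are absolutely integrable. Double poles are handled by the next lemma, stated in the disc coordinate centered at $z$.

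**Lemma 2.** *Let $I(x)$ be the integral of a product of propagators over all vertices but $x$, with any bounded cutoffs in those vertices. Then $I(x)=I(|x|)+O(|x|^{1/2})$ as $x\to0$, uniformly in the cutoffs.*

*Proof.* An edge from $x$ to $z$ is a radial function with a logarithmic singularity plus a smooth function. Loops at $x$ and edges to other fixed points are smooth. An edge from $x$ to an integrated vertex changes by $O(|x|^{3/4})$ in $L^2$ when $x$ is replaced by $|x|$. Apply Hölder's inequality as in Lemma 1. ∎

Therefore the principal value against $x^{-2}$ exists and commutes with the other integrations. Also, for bounded $\varphi$ with compact support in $(0,\infty)$, the integral of $I$ against $\epsilon^{-2}(\bar x/x)\varphi(|x|/\epsilon)$ tends to zero with $\epsilon$. We call this a *cutoff term*.

**4** We now prove Theorem 1. Let $\dot K(x,y)$ be the derivative of $K$ when both $x$ and $y$ move along $v_z$. We use the conventions $\dot K(x,x)=0$ and $v_z(z)=\omega_z(z)=\partial_zK(z,z)=0$. We claim that

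$$\begin{aligned}\dot K(x,y)={}&-2\,\partial_zK(z,x)\,\partial_zK(z,y)-\frac1\pi\int K(x,u)\,\omega_z(u)\,K(u,y)\,dA(u)\\&+\tfrac12\omega_z(x)\big(1_{x=y}+1_{y=z}\big)+\tfrac12\omega_z(y)\,1_{x=z}.\end{aligned}\tag{13}$$

First let $x,y,z$ be distinct, and work in the disc with $z=0$. The function $k(x)=K(x,y)$ satisfies $\partial\bar\partial k=\frac12e^\rho k-\frac\pi2\delta_y$. The field $v_z$ is conformal except for $\bar\partial(-1/x)=-\pi\delta_0$. So

$$\partial\bar\partial(v_zk)=\operatorname{div}_0(v_z\,\partial\bar\partial k)-\pi\,\partial k(0)\,\partial\delta_0,$$

where $\operatorname{div}_0$ is the Euclidean divergence. Adding the derivative in $y$ cancels the terms with $\delta_y$ and gives

$$(\Delta_x+2)\dot K=-2\omega_zK+4\pi e^{-\rho}\,\partial k(0)\,\partial\delta_0.$$

The first line of (13) solves the same equation. Both solutions tend to zero at the boundary, so they agree by the maximum principle.

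The remaining cases follow by limits. As $y\to x\ne z$, the expansion $K=-\log d+\mathrm{const}+O(d^2\log d)$ shows that $\dot K\to-\frac12\omega_z(x)$. This gives the case $x=y$. For the case $y=z$, average over $|y|=\epsilon$. The first term on the right averages to zero, and the derivative in $y$ on the left tends to $-\nabla_z^2K(z,x)=-\frac12\omega_z(x)$. For $x=y=z$ both sides vanish by rotation symmetry.

Killing fields annihilate $K$, so the variation of $G$ under $v$ is $\dot G(x,y)=\sum_{\gamma,\gamma'}\dot K(\gamma x,\gamma'y)$. Thus (13) holds on $X$, with $G$ and $\Omega$ in place of $K$ and $\omega_z$.

Next we show that $\mathcal L(z)$ acts on a Feynman integral by the Leibniz rule: it replaces one edge by $\dot G$, or multiplies one integrated vertex by $\Omega$. Write $v=v'+v''$, where $v''$ is the automorphic field given near $z$ by $v_z$ times a radial bump function. The field $v'$ is smooth. On $\mathbb H$ and $X_\ell$ it is also smooth up to the boundary and tangent to it. Its real and imaginary parts are velocities of equivariant families of diffeomorphisms, and these families define $\mathcal L(z)$. Changing variables and using (ii) gives the Leibniz rule with $v'$ in place of $v$.

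The corresponding sum for $v''$ is the integral of a divergence. Insert the factor $\prod_i\eta(|x_i|/\epsilon)$, where $\eta$ vanishes near $0$ and equals $1$ on $[1,\infty)$. By Stokes' theorem only cutoff terms remain, so this sum is zero.

On $\mathbb H$ and $X_\ell$, the vacuum drawings omitted from $F$ may be restored on the right side of the rule. Their variation unfolds to an integral over $\mathbb H^n$ involving $v_z$ alone, which converges by (13). Rotation about $z$ multiplies it by a non-trivial phase, so it vanishes. For the same reason $\int_X\Omega\,dA=0$.

Let $\mathcal P=V_a(z)\,\mathcal O\,e^{-\int W}$, and let $D_\varphi$ be the derivative in the direction $\chi\mapsto\chi+\varphi$. By (3), (13) and the Leibniz rule, $\mathcal L(z)\mathbb E[\mathcal P]$ is the mean of the following operator applied to $\mathcal P$:

$$-4\beta D^2_{\partial_zG(z,\cdot)}-\frac{2\beta}\pi\int\Omega(u)D^2_{G(u,\cdot)}\,dA+\beta\sum_i\Omega(x_i)\partial_{\chi_i}^2+2\beta aD_\Omega-\int\Omega\,W\,dA.\tag{14}$$

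The sum runs over all vertices, fixed or integrated. Wick's theorem gives, with all derivatives of $\chi$ taken at $z$,

$$\begin{aligned}\mathbb E[\nabla_z^2\chi\;\mathcal P]&=2\beta\,\mathbb E[D_\Omega\mathcal P],\\ \mathbb E[\chi_z^2\,\mathcal P]&=\mathbb E\big[\big(16\beta^2D^2_{\partial_zG(z,\cdot)}+4\beta\,\partial_1\partial_2G(z,z)\big)\mathcal P\big],\\ \mathbb E[\chi(u)^2\mathcal P]&=\mathbb E\big[\big(16\beta^2D^2_{G(u,\cdot)}+4\beta\,G(u,u)\big)\mathcal P\big].\end{aligned}$$

These identities only rearrange components attached to $z$ or $u$, so they also hold when the area is infinite.

After substitution, the terms of (14) with a single integrated vertex add up to $-\int\Omega\,(W+\beta W''+\chi^2/8\pi\beta)\,dA$. By (4),

$$W+\beta W''+\frac{\chi^2}{8\pi\beta}=(1+\beta)W'+\frac\beta{4\pi}.\tag{15}$$

This is where the factor $1+\beta$ in (1) is needed. The constant integrates to zero against $\Omega$. At a fixed vertex we have $\beta a^2=(1+\beta)a-\kappa_a$. The terms proportional to $1+\beta$ therefore combine into $(1+\beta)D_\Omega\mathcal P$, and we obtain

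$$\Big(\mathcal L(z)+\tau(z)+\kappa_a\Omega(z)+\sum_j\kappa_{a_j}\Omega(w_j)\Big)\mathbb E[\mathcal P]=\mathbb E\big[(T+a\nabla_z^2\chi)\,\mathcal P\big],\tag{16}$$

where

$$\tau(z)=-\partial_1\partial_2G(z,z)-\frac1{2\pi}\int_X\Omega(u)\,G(u,u)\,dA.\tag{17}$$

Taking $a=0$ and $\mathcal O=1$ gives $t=\tau+\mathcal LF$. Taking $a=0$ and dividing by $e^F$ gives (8).

For $a=-\frac12$ we have $(T+a\nabla_z^2\chi)V_a=-\beta^{-1}\nabla_z^2V_a$. To take $\nabla_z^2$ outside the mean, insert $\prod_i\eta(d(z,x_i)/\epsilon)$ and differentiate. Derivatives falling on $\eta$ give cutoff terms or terms of size $O(\epsilon^{1/2})$, locally uniformly in $z$. This proves (9).

The differential $\tau$ is holomorphic. Indeed, $\bar\partial\nabla_z^2=-\frac14e^\rho\partial(\Delta+2)$, so the $\bar\partial$-derivatives of the two terms in (17) are $\mp\frac12e^\rho\partial[G(z,z)]$. Hence $t$ is holomorphic. The formula $\tau=-\frac12\mathcal L\log Z(2)$ for compact $X$ is the known one-loop Ward identity [5, 6]. We recover it in Section 7.

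For part (b), note that $\langle V_{-1/2}(z)V_{1/2}(w)\rangle$ has the required normalization. Edges joining $z$ to $w$ exponentiate, and by (i) the product with $e^{\beta K}$ tends to $\langle V_0\rangle=1$.

Suppose two solutions $(\Psi,\beta\tilde t)$ agree below order $\beta^n$, and let $(u,p)$ be their difference at that order. Then $\nabla_z^2u=-p$ away from $w$, and $u\to0$ as $z\to w$. The equation holds across $w$ as well, since a cutoff at radius $\epsilon$ produces an error $O(\sup_{d(z,w)<\epsilon}|u|)$.

Now $\nabla_z^2u=e^\rho\partial_z(e^{-\rho}\partial_zu)$ is orthogonal to holomorphic quadratic differentials, so $p=0$. Then $e^{-\rho}\partial_zu$ is an antiholomorphic vector field on $X$, and so it vanishes. Thus $u$ is constant in $z$, hence zero. Induction on $n$ proves (b).

**5** Consider now $X=\mathbb H$, where $t=0$. Put $U(a)=\langle V_a\rangle$, a power series whose coefficients are polynomials in $a$. We find it by the degenerate field argument of [13, 15].

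The function $w(\xi)=\langle V_{-1/2}(z)V_a(x)\rangle$ depends only on the distance. At $z=0$ in the disc,

$$\nabla_z^2w=\bar x^2\big((1-\xi)^2w'\big)',\qquad v_zw=-x^{-2}\xi(1-\xi^2)\,w'.$$

So (9) becomes

$$\xi^2\big((1-\xi)^2w'\big)'-\beta\xi(1-\xi^2)w'+\beta\kappa_a(1-\xi)^2w=0.\tag{18}$$

By (i), $w\to U(-\frac12)U(a)$ as $\xi\to1$. This condition fixes the formal solution. Indeed, the lowest coefficient of the difference of two solutions has the form $A+B/(1-\xi)$ and tends to zero. Therefore

$$w=U(-\tfrac12)\,U(a)\,\xi^{a\beta}\,{}_2F_1(2a\beta,\,1+\beta;\,2+2\beta;\,1-\xi).$$

The edges joining $z$ to $x$ sum to the factor $e^{-2a\beta K}$. By (i), $e^{2a\beta K}w\to U(a-\frac12)$ as $\xi\to0$. Since $K=-\frac12\log\xi-1+O(\xi\log\xi)$, Gauss's formula gives

$$\frac{U(a-\frac12)}{U(-\frac12)\,U(a)}=e^{-2a\beta}\,\frac{\Gamma(2+2\beta)\,\Gamma(1+\beta-2a\beta)}{\Gamma(1+\beta)\,\Gamma(2+2\beta-2a\beta)}.\tag{19}$$

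Clearly $U(0)=1$. Wick's theorem and $\int K\,dA=\pi$ give

$$\langle\chi\rangle=-4\pi\beta\langle W'\rangle=\langle\chi\rangle-(1+\beta)\big(U(1)-1\big),$$

so $U(1)=1$ as well. A polynomial with constant difference is linear, so these two values and (19) determine $\log U$. The solution is

$$U(a)=e^{2\beta a(a-1)}\Big(\frac{\beta^2\,\Gamma(1-\beta)}{\Gamma(2+\beta)}\Big)^{a}\frac{\Gamma(1+\beta)\,\Gamma(2+1/\beta)}{\Gamma(1+\beta-2a\beta)\,\Gamma(2+1/\beta-2a)},\tag{20}$$

where the gamma functions of large argument stand for their Stirling series.

**6** Next consider the cylinder. We use the strip $0<\sigma=\operatorname{Im}s<\pi$, with metric $|ds|^2/\sin^2\sigma$ and identification $s\sim s+\ell$. Put $q=e^{-\ell}$ and

$$\theta(x)=2\sinh\frac x2\prod_{n\ge1}\frac{(1-q^ne^x)(1-q^ne^{-x})}{(1-q^n)^2}.$$

Let $Y=\theta'/\theta$, $k=\frac12\coth\frac x2$, $Y_1=Y-k$ and $\Theta=\theta'''(0)$. Then

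$$Y(x+\ell)=Y(x)+1,\qquad Y_1'(0)=\frac\Theta3-\frac1{12},\qquad\Theta=\frac14-6\,\partial_\ell\log\prod_{n\ge1}(1-q^n).$$

The heat equation and the Frobenius-Stickelberger identity read

$$\partial_\ell\log\theta=\tfrac12(\Theta-Y'-Y^2),\qquad\Big(\sum_iY(x_i)\Big)^2+\sum_iY'(x_i)=\Theta\quad(x_1+x_2+x_3=0).\tag{21}$$

The field $k(s-s')\partial_{s'}$ differs from $v_s$ by a Killing field. Summing over images gives $v=Y(s-s')\partial_{s'}$, so $\mathcal L\ell=-1$. Put $x=s-\bar s=2i\sigma$. Comparing Laurent expansions at $s'=s$ shows that $s$ moves with velocity $3k(x)\partial_s+Y(x)\partial_{\bar s}$. On functions of $x$ and $\ell$ we therefore have

$$\nabla_s^2=\partial_x^2+2k\partial_x,\qquad\mathcal L=-\partial_\ell+(3k-Y)\partial_x,\qquad\Omega(s)=2kY_1-Y_1'-Y_1'(0).$$

The quantity $t$ is holomorphic and translation invariant, so it depends only on $\ell$.

Write $\langle V_{-1/2}\rangle=U(-\frac12)(2\sin\sigma)^{2\kappa}\,\Phi$. Using $k'=\frac14-k^2$ and $4\kappa+2=-3\beta$, equation (9) becomes

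$$\mathcal D\Phi=\lambda\Phi,\qquad\mathcal D=\frac1\beta\partial_x^2-Y\partial_x-\partial_\ell-\kappa Y',\tag{22}$$

where

$$\lambda=\lambda_0+\partial_\ell\log\prod_{n\ge1}(1-q^n)-t,\qquad\lambda_0=\frac{(1+\beta)^2}{4\beta}-\frac{\beta\Theta}4.$$

At both ends of the cylinder $r\to\infty$. By (i), drawings with non-trivial holonomy then drop out, and $(2\sin\sigma)^{2\kappa}\Phi\to1$ order by order.

We construct a second solution by a screening integral, as in Felder's resolution [16]. Let

$$J=\theta(s-s')^{-\beta/2}\,\theta(s-y)^\beta\,\theta(y-s')^\beta\,e^{p(y-(s+s')/2)}.$$

Put $A=Y(s-s')$, $B=Y(s-y)$ and $D=Y(y-s')$, and let $A',B',D'$ be the corresponding values of $Y'$. Logarithmic differentiation and (21) give

$$\begin{aligned}&J^{-1}\Big[\Big(\frac1\beta\partial_s^2+A\,\partial_{s'}-\partial_\ell-\kappa A'\Big)J+\partial_y(BJ)\Big]\\&\qquad=\frac{p^2}{4\beta}+\frac\beta2\big[(B+D-A)^2+A'+B'+D'\big]-\frac{3\beta\Theta}4=\frac{p^2}{4\beta}-\frac{\beta\Theta}4.\end{aligned}$$

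Integrate in $y$ from $s'$ to $s$. There are no boundary terms for $\beta>2$, and the result continues analytically to $\operatorname{Re}\beta>-1$. Thus

$$\Phi_p=|\theta(2i\sigma)|^{-\beta/2}\int_{-\sigma}^\sigma|\theta(i\sigma-iy)\,\theta(i\sigma+iy)|^\beta\,e^{ipy}\,dy\tag{23}$$

satisfies $\mathcal D\Phi_p=(p^2/4\beta-\beta\Theta/4)\Phi_p$. Since $-\partial_\ell q=q$, the combination

$$\Phi^*=\frac{\Gamma(2+2\beta)}{\Gamma(1+\beta)^2}\cdot\frac{\Phi_{1+\beta}-q\,\Phi_{1-\beta}}{1-q}$$

satisfies (22) with $\lambda^*=\lambda_0+\partial_\ell\log(1-q)$ in place of $\lambda$. By Euler's beta integral, $(2\sin\sigma)^{2\kappa}\Phi^*\to1$ as $\sigma\to0$.

To examine $\sigma=\pi$, put $w=e^{iy}$ and $P(w)=\prod_{n\ge0}(1+q^nw)(1+q^{n+1}/w)$. Then $P(qw)=P(w)/w$, and $|\theta(i\pi-iy)\theta(i\pi+iy)|$ is a constant multiple of $P(w)^2/w$. Up to a common factor, the integrals in $\Phi_{1+\beta}$ and $q\Phi_{1-\beta}$ at $\sigma=\pi$ are

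$$\oint_{|w|=1}P^{2\beta}dw\qquad\text{and}\qquad\oint_{|w|=q}P^{2\beta}dw.$$

They are equal, because $\log P$ is single-valued and holomorphic between the two circles. The Taylor coefficients in $\beta$ of the integral in (23) are Hölder continuous at $\sigma=\pi$. Those of the prefactor grow only logarithmically. So every coefficient of $\Phi^*$ tends to zero as $\sigma\to\pi$.

At order $\beta^0$ we have $\Phi=\Phi^*=2\sin\sigma$ and $\beta\lambda=\beta\lambda^*=\frac14$. Suppose that $\Phi-\Phi^*$ and $\beta(\lambda-\lambda^*)$ vanish below order $\beta^n$, with coefficients $u$ and $c$ at that order. Then (22) gives

$$\partial_\sigma^2u+u=-8c\sin\sigma.$$

The condition at $\sigma=0$ says $u=o(\sigma)$, so $u=4c(\sigma\cos\sigma-\sin\sigma)$. The condition at $\sigma=\pi$ then forces $c=0$ and $u=0$. By induction $\lambda=\lambda^*$, that is,

$$\tau-\partial_\ell F(X_\ell)=t=\partial_\ell\log\prod_{n\ge2}(1-q^n).\tag{24}$$

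Both $\tau$ and the right side are independent of $\beta$, while $F=O(\beta)$. Hence $\partial_\ell F(X_\ell)=0$. By (iii), $F(X_\ell)\to0$ as $\ell\to\infty$, so $F(X_\ell)=0$ to all orders.

**7** We return to compact $X$ and prove Theorem 2. The drawings of a given graph all have the same sign and a finite sum, so they may be sorted by holonomy.

A non-trivial cyclic subgroup of $\Pi$ lies in a unique maximal cyclic subgroup $H$, and $H$ is its own normalizer. The conjugacy classes of such $H$ correspond to the unoriented primitive closed geodesics $c$. For a given $c$, the integral of these drawings over $X$ unfolds to an integral over $H\backslash\mathbb H$. It equals $F(X_{\ell(c)})$, which is zero by Section 6.

The same sorting applies to (17), which is linear in the diagonal terms $\gamma\ne1$. It expresses $\tau$ as the sum over all $H$ of the differentials $\tau$ of the cylinders $H\backslash\mathbb H$. Splitting the Bers series into cosets of $H$ expresses $\mathcal L\ell(c)$ in the same way. Then (24) gives $\tau=-\frac12\mathcal L\log Z(2)$, which completes Theorem 1(a).

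The drawings with trivial holonomy contribute $(2g-2)f$, where $f/2\pi$ is the sum of connected vacuum graphs on $\mathbb H$ with one vertex fixed. The operator $\beta\partial_\beta$ counts the edges of a graph, that is, half the sum of the valences. It also acts on the explicit $\beta$ in $W$. Hence, with expectations on $\mathbb H$,

$$\beta f'=-2\pi\Big\langle\tfrac12\chi W'+\beta\,\partial_\beta W\Big\rangle=-\frac1{2\beta}\Big\langle\frac{1+\beta}2\,\chi(e^\chi-1)-(e^\chi-1-\chi)\Big\rangle.$$

Since $U(1)=1$, this says

$$-4\beta^2f'=(1+\beta)\,U'(1)+(1-\beta)\,U'(0).$$

Insert (20), and let $\psi=\Gamma'/\Gamma$. Using the Stirling series $\psi(1/\beta)+\log\beta=-\beta/2-\sum_nB_{2n}\beta^{2n}/2n$, we get

$$\begin{aligned}-4\beta^2f'={}&2\log\frac{\Gamma(1-\beta)}{\Gamma(2+\beta)}+2\beta(1+\beta)\,\psi(1-\beta)+2\beta(1-\beta)\,\psi(2+\beta)\\&+2\beta^2-2\sum_{n\ge1}\frac{B_{2n}}n\beta^{2n}.\end{aligned}$$

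The series (11) satisfies this equation and has no constant term. This proves Theorem 2.

**8** It remains to prove Theorem 3. By Theorem 2, $\partial F_k=\partial R_k$.

Let $\mu$ be a harmonic Beltrami differential with $\|\mu\|_\infty\le1$. Its covariant derivatives are bounded by Cauchy's estimates. Apply the implicit function theorem to the curvature equation, in Hölder spaces on $\mathbb H$, where the linearization is the invertible operator $\Delta+2$. It shows that the hyperbolic metrics of the structures $\alpha\mu$ satisfy the hypotheses of (ii), with universal constants. Two derivatives in $\alpha,\bar\alpha$ therefore multiply a drawing by $O((1+\Lambda)^2)$. Also, $\|\mu\|_\infty\le C(\ell_0)\|\mu\|$ by the mean value inequality.

Every non-cyclic drawing has $\Lambda\ge L(X)$. So (12) follows if, for each graph and each $\nu<1$, its non-cyclic drawings weighted by $e^{\nu\Lambda}$ sum to at most $C(g\int e^{-r}dA)^{1/2}$.

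Such a drawing has an edge $e$ outside the tree with $\gamma_e\ne1$. Fix $e$, and let $m$ be the measure defined by the kernels $K_\nu$ on the tree and on $e$, summed over $\gamma_e\ne1$. By the Cauchy-Schwarz inequality and Lemma 1, the other edges have $m$-integral at most $(Cg\,|m|)^{1/2}$, where $|m|$ is the total mass. Integrating out the branches off the cycle closed by $e$ gives

$$|m|\le C\int_X\sum_{\gamma\ne1}K_\nu^{*n}(x,\gamma x)\,dA,$$

where $n$ is the number of edges in that cycle and $*$ is convolution on $\mathbb H$.

Let $P_s$ be the kernel of $(\Delta+s(s-1))^{-1}$ on $\mathbb H$. Then $K_\nu\asymp P_{2-\nu}$. For $1<s<2-\nu$, the resolvent identity and positivity give $K_\nu^{*n}\le CP_s$. For $\gamma\ne1$, the function $P_s(\cdot,\gamma x)$ is subharmonic on the disc $B$ of radius $r(x)$ about $x$. The translates of $B$ are disjoint, so

$$\sum_{\gamma\ne1}P_s(x,\gamma x)\le\frac1{\operatorname{Area}B}\int_{\mathbb H}P_s\,dA\le Ce^{-r(x)}.$$

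This proves (12).

For random surfaces we use three known results on the Weil-Petersson probability as $g\to\infty$.

- The systole is less than $\ell_0$ with probability $O(\ell_0^2)$ (Mirzakhani [17, Theorem 4.2]).
- With probability tending to one, the set $\{r<\frac16\log g\}$ has area $O(g^{2/3})$ (Monk [18]).
- For each $a<1$, with probability tending to one, every embedded pair of pants or one-holed torus with geodesic boundary has total boundary length greater than $2a\log g$ (Monk and Thomas [19]).

The second result gives $\int e^{-r}dA=O(g^{5/6})$.

The third gives $L(X)\ge a\log g$. Indeed, take a graph with non-cyclic holonomy and add its crossings as vertices. It then contains an embedded subgraph of rank two whose generators do not commute in $\Pi$. A thin neighborhood of this subgraph is a pair of pants or a one-holed torus, with boundary length arbitrarily close to at most twice the length of the graph. No boundary curve is contractible, since otherwise the holonomy would be abelian. Replacing these curves by geodesics gives a pair of pants or a one-holed torus with no longer boundary.

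On the event that the systole is at least $\ell_0$, the right side of (12) is thus $O(g^{11/12-\nu a})$ with probability tending to one. Choose $\nu a>\frac{11}{12}+\frac1{13}$, let $g\to\infty$, and then let $\ell_0\to0$. This proves Theorem 3.

All three theorems hold order by order in $\beta$, and we claim nothing at finite coupling. The punctured surfaces of [5] are not covered, since cusps require a separate infrared regularization.
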